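# Exact spectral function of ultracold atoms in weak three-dimensional speckle disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spectral function of slow, non-interacting atoms in a three-dimensional laser speckle in the limit of weak disorder, for an arbitrary aperture and both signs of the detuning. The limiting line at zero momentum is not the Lorentzian of the Born approximation. It is a Landau distribution convolved with the distribution of a renormalized Brownian self-intersection time. We also obtain, at the level of Laplace transforms, the leading difference between attractive and repulsive disorder. It is logarithmically enhanced and narrows the line in the repulsive case.

*Introduction.—* The spectral function $A(E,\mathbf k)$ is the energy distribution of a particle prepared with momentum $\hbar\mathbf k$. For ultracold atoms in a three-dimensional (3D) laser speckle, Volchkov *et al.* measured it at $\mathbf k=0$ by radio-frequency (rf) transfer into a disorder-sensitive state [1]. The same spectroscopy now calibrates the disorder in experiments on the Anderson transition [2].

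Semiclassical expansions describe this function at strong disorder [3,4], and simulations and the landscape approximation describe the crossover [1,5]. At weak disorder the standard picture is a Lorentzian with the golden-rule width [6–8], which is how Ref. [1] interprets its narrowest attractive line. However, the Born approximation is known to fail at energies comparable to that width [9]. The self-consistent Born approximation used in its place [9,10] has no small parameter there. Moreover, Ref. [1] found a markedly narrower line for repulsive than for attractive disorder of the same weak amplitude. Third-order scattering has been invoked for this asymmetry at finite momentum [10,11], but to our knowledge there is no controlled theory of the line at $\mathbf k=0$.

In this letter, we derive the exact weak-disorder limit of the spectral function, including the neighboring momenta, and its leading dependence on the sign of the detuning. Complete proofs are given in the Supplemental Material.

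The method uses the renormalization of Brownian self-intersections due to Varadhan and Le Gall [12,13], which Chen and Rosen applied to power-law kernels [14]. The closest earlier works use it for Gaussian white noise in two dimensions [15,16]. What we add is the reduction of the actual, non-Gaussian 3D speckle to such a problem, the resulting real-time formula, and the first non-Gaussian correction.

*Model.—* We set $\hbar=m=k_L=1$, where $k_L$ is the laser wavenumber, so that energies are in units of $E_L=\hbar^2k_L^2/m$. The Hamiltonian is $H=-\Delta/2+V_0|\psi(\mathbf r)|^2$, with $V_0>0$ for blue and $V_0<0$ for red detuning. The field $\psi$ is circular complex Gaussian, with covariance

$$
c(\mathbf r)=\overline{\psi(\mathbf r)\psi^*(0)}=\int_{S^2}p(\mathbf n)\,e^{i\mathbf n\cdot\mathbf r}\,d\mathbf n. \tag{1}
$$

The angular intensity $p\ge0$ has unit integral. We assume only that it is bounded and continuous almost everywhere, which allows sharp diaphragms and several beams. As usual, $A(E,\mathbf k)$ is the averaged energy distribution of a wave packet of momentum $\mathbf k$ whose radius tends to infinity.

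With $p_j=\int p^j\,d\mathbf n$, we define

$$
g=2\pi p_2V_0^2,\qquad \Lambda=\ln(1/g),\qquad E_0=V_0+g-V_0^2\int_0^{1/g}f(u)\,du, \tag{2}
$$

where $f(u)=\iint p(\mathbf n)p(\mathbf n')e^{-u|\mathbf n-\mathbf n'|^2/2}d\mathbf n\,d\mathbf n'$. The golden-rule Lorentzian has full width $2\pi g$. For an isotropic speckle this equals $\pi V_0^2/E_L$, the width quoted in Ref. [1], and $E_0=V_0-g[\ln(2/g)+\gamma_{\rm E}-1]+o(g)$, with $\gamma_{\rm E}$ Euler's constant.

The failure of perturbation theory has a simple origin. The intensity correlations decay as $r^{-2}$, so the potential averaged over a size $\ell$ fluctuates by about $\sqrt g/\ell$. This equals the kinetic energy $1/\ell^2$ precisely at the energy $g$. Within the line, all orders of scattering therefore contribute equally.

*Analytical calculations.—* We write the Laplace transform of $A$ as an average $\langle\cdots\rangle$ over Brownian paths. Along each path the disorder average is a Fredholm determinant. As $V_0\to0$, its logarithm reduces to a quadratic functional of the path, whose fluctuations converge.

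To describe their limit, let $\mathbf b_s$, $0\le s\le1$, be a standard 3D Brownian motion, and let $\Pi_{\mathbf n}$ project onto the plane normal to $\mathbf n$. We set

$$
\gamma_{\mathbf n}=\lim_{\eta\to0}\iint_{r<s}\big(w-\langle w\rangle\big)\,dr\,ds,\qquad w=\frac1\eta\, e^{-|\Pi_{\mathbf n}(\mathbf b_s-\mathbf b_r)|^2/2\eta},
$$

$$
\gamma=\frac1{p_2}\int p^2\gamma_{\mathbf n}\,d\mathbf n,\qquad \gamma'=\frac1{p_3}\int p^3\gamma_{\mathbf n}\,d\mathbf n. \tag{3}
$$

Here $\gamma_{\mathbf n}$ is $2\pi$ times the renormalized self-intersection time of the path seen along the light ray $\mathbf n$. It has zero mean and variance $1.70$ [17]. By convexity, $\langle\gamma^2\rangle\le1.70$ for every aperture.

*Results.—* Our main result is the following. Fix $\boldsymbol\kappa\in\mathbb R^3$ and let $V_0\to0$ with either sign. Then $gA(E_0+gx,\sqrt g\,\boldsymbol\kappa)\,dx$ converges weakly to a probability distribution $\mathcal A(x,\boldsymbol\kappa)\,dx$. For all real $\theta$,

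$$
\int e^{-i\theta x}\mathcal A(x,\boldsymbol\kappa)\,dx=e^{-\pi|\theta|/2+i\theta\ln|\theta|}\Big\langle\cos\!\big(\sqrt{i\theta}\;\boldsymbol\kappa\cdot\mathbf b_1\big)\,e^{i\theta\gamma}\Big\rangle. \tag{4}
$$

Up to the phase set by $E_0$, this is the survival amplitude of the plane wave at the real time $\theta/g$. Weak convergence also implies convergence of the golden-rule rf signal for any pulse duration fixed in units of $1/g$.

At zero momentum, Eq. (4) is a product of two characteristic functions. Hence

$$
\boxed{\;\mathcal A(x,0)=\big\langle L(x+\gamma)\big\rangle,\qquad L(x)=\frac1\pi\int_0^\infty e^{-\pi\theta/2}\cos(\theta x+\theta\ln\theta)\,d\theta\;} \tag{5}
$$

where $L$ is the distribution found by Landau for the energy loss of fast particles [18]. The aperture affects the shape only through $\gamma$.

Equation (5) differs at leading order from the Born profile $1/(x^2+\pi^2)$, in two ways.

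First, the line is strongly asymmetric. Since $L(x)\sim x^{-2}$ for $x\to+\infty$ and $\gamma$ has exponential moments, the upper wing agrees with the Born profile. The lower wing is instead exponentially small. No shift or rescaling of a Lorentzian reproduces this, however weak the disorder.

Second, the survival amplitude has modulus $e^{-\pi|\theta|/2}|\langle e^{i\theta\gamma}\rangle|$. Its initial decay rate on the time scale $1/g$ is $\pi g/2$, exactly half the golden-rule value.

We now turn to the sign of the detuning. For red detuning, rare intense spots make the Laplace transform of $A$ diverge. We therefore use a truncated spectral function $A^G$, defined in the Supplemental Material. It differs from $A$ in total variation by less than any power of $V_0$. For blue detuning $A$ itself may be used. Let

$$
\mathcal Z(\tau)=\int e^{-\tau(E-E_0-E_1)/g}A^G(E,0)\,dE,
$$

where $E_1=O(V_0^3\Lambda^2)$ is the shift given in Eq. (S7). Let $\mathcal Z_0(\tau)$ be the same transform, without $E_1$, for a Gaussian potential with the same mean and covariance. It is even in $V_0$. Our second result is that there is $\tau_0>0$ such that, for each $0<\tau\le\tau_0$,

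$$
\ln\frac{\mathcal Z(\tau)}{\mathcal Z_0(\tau)}=-\delta\,\tau\left[\ln\tau+\frac{\langle\gamma'e^{\tau\gamma}\rangle}{\langle e^{\tau\gamma}\rangle}\right]+o(\delta),\qquad \delta=8\pi\frac{p_3}{p_2}V_0\Lambda. \tag{6}
$$

For a uniformly lit aperture of solid angle $\Omega$, we have $\gamma'=\gamma$. The limiting transform is $\tau^\tau\langle e^{\tau\gamma}\rangle$. Up to a shift of the line, Eq. (6) is then its first-order change under

$$
g\;\longrightarrow\;g\left(1-\frac{8\pi V_0}{\Omega E_L}\ln\frac{E_L}{g}\right). \tag{7}
$$

In this sense the line keeps its shape, narrowing for repulsive and broadening for attractive disorder.

For the aperture of Ref. [1], elementary quadrature gives $p_2\approx1.2$ and $p_3/p_2\approx1.4$, and $E_L/h\approx7.5$ kHz. At the lowest amplitude, $|V_0|/h=60$ Hz, this yields $g/h\approx4$ Hz and $|\delta|\approx2$. Those data are thus outside the asymptotic regime, and we claim no quantitative fit to them. Equation (6) does have the observed sign. It also indicates why so weak a disorder can give very different red and blue lines: the asymmetry is governed by $\delta$, which there exceeds the nominal small parameter $|V_0|/\mathcal E_\sigma\approx0.14$ of Ref. [1] by an order of magnitude.

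*Conclusion.—* We have obtained the spectral function of a weak 3D speckle with all orders of scattering included. Equation (5) replaces the Lorentzian as the line shape of the quantum regime, and provides an exact benchmark for self-consistent and landscape theories. Observing it requires $|\delta|\ll1$, which favors light atoms and wide apertures. The correction (6) is proved for Laplace transforms, not pointwise in energy. Its resummation at $|\delta|\sim1$ remains open.

---

# Supplemental Material

We write $\varepsilon=|V_0|\to0$ and $t=\tau/g$, with $0<\tau\le\tau_0<1$ fixed. The constant $\tau_0$ depends only on $p$ and is chosen below. Constants $C$ are independent of $\varepsilon$, and $O(\varepsilon^\infty)$ means smaller than every power of $\varepsilon$. The Brownian path is $\mathbf B_s=\sqrt t\,\mathbf b_{s/t}$, and $\|\cdot\|_2$ is the root mean square over paths.

## Laser speckle potential: spectrum and average along a path

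### Power spectrum

Write $|c(\mathbf r)|^2=\int\rho(\mathbf q)e^{i\mathbf q\cdot\mathbf r}d^3q$. The pairs of directions with $\mathbf n-\mathbf n'=\mathbf q$ are

$$
\mathbf n,\mathbf n'=\pm\mathbf q/2+\sqrt{1-q^2/4}\;\mathbf e_\varphi,
$$

where $\mathbf e_\varphi$ runs over the unit circle normal to $\mathbf q$. In these variables $d\mathbf n\,d\mathbf n'=d^3q\,d\varphi/q$. Hence $\rho=q^{-1}\int p(\mathbf n)p(\mathbf n')\,d\varphi$ for $q<2$, and $\rho=0$ otherwise. It follows that

$$
\rho_\ell(\mathbf q)\equiv\ell^{-1/2}\rho(\mathbf q/\sqrt\ell)\le C/q,\qquad \rho_\ell\to\rho^{(2)}\ \text{ a.e. as }\ell\to\infty, \tag{S1}
$$

where $\rho^{(j)}(\mathbf q)=q^{-1}\int p(\mathbf e_\varphi)^j\,d\varphi$.

We also need $f_{\mathbf n}(u)=\int p(\mathbf n')e^{-u|\mathbf n-\mathbf n'|^2/2}d\mathbf n'$. It obeys $f_{\mathbf n}(u)\le\min(1,C/u)$. At a continuity point $\mathbf n$ of $p$, we have $uf_{\mathbf n'}(u)\to2\pi p(\mathbf n)$ as $u\to\infty$ and $\mathbf n'\to\mathbf n$. In particular $uf(u)\to2\pi p_2$.

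### Disorder average

For a time interval $I$, let $K_I$ be the positive operator on $L^2(p\,d\mathbf n)$ with kernel

$$
K_I(\mathbf n,\mathbf n')=\int_Ie^{i(\mathbf n-\mathbf n')\cdot\mathbf B_s}ds.
$$

Its trace is $|I|$. Put $K=K_{[0,t]}$. Let $\lambda_i$ be the eigenvalues of $V_0K$, which all have the same sign, and let $T_j=\sum_i\lambda_i^j$.

For a fixed path, $X=\int_0^t[V(\mathbf B_s)-V_0]\,ds$ is distributed as $\sum_i\lambda_i(\xi_i-1)$, with independent unit exponential variables $\xi_i$. Call the path *regular* if $|T_3|\le1/64$, so that all $|\lambda_i|\le1/4$. On regular paths,

$$
\overline{e^{-X}}=\prod_i\frac{e^{\lambda_i}}{1+\lambda_i}=e^{T_2/2-T_3/3+\mathcal R},\qquad |\mathcal R|\le T_4\le|T_3|^{4/3},\qquad \overline{e^{-2X}}\le e^{4T_2}. \tag{S2}
$$

The mean of the quadratic term is $\langle T_2\rangle/2=V_0^2\int_0^t(t-u)f(u)\,du\le C\Lambda$. Since $V_0^2f(u)\sim g/u$ at large $u$, the definition (2) gives

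$$
t(E_0-V_0)+\langle T_2\rangle/2\to\tau\ln\tau. \tag{S3}
$$

## Second-order term: convergence and exponential moments

We follow the dyadic method of Refs. [12,13]. At level $j\ge0$, cut $[0,t]$ into $2^j$ equal intervals, and cut each into halves $I,J$ of length $\ell=t2^{-j-1}$. Iterating $K_{I\cup J}=K_I+K_J$ gives

$$
\operatorname{Tr}K^2=2\sum_{(I,J)}\operatorname{Tr}K_IK_J,\qquad \operatorname{Tr}K^3=3\sum_{(I,J)}\big(\operatorname{Tr}K_I^2K_J+\operatorname{Tr}K_J^2K_I\big), \tag{S4}
$$

where the sums run over all levels. The leftover terms vanish because $\operatorname{Tr}K_I^n\le|I|^n$. Terms of a given level are independent and identically distributed.

Seen from their common endpoint, the paths on $I$ and $J$ are independent Brownian motions. After rescaling them to $\mathbf b$ and $\mathbf b'$ on $[0,1]$, we have $\operatorname{Tr}K_IK_J=\ell\,\alpha[\rho_\ell]\ge0$, where

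$$
\alpha[r]=\int d^3q\int_0^1\!\!\int_0^1 ds\,ds'\;r(\mathbf q,s)\,e^{i\mathbf q\cdot(\mathbf b_s-\mathbf b'_{s'})}.
$$

### Moments of one block

From (S1),

$$
\langle\alpha[\rho_\ell]^n\rangle\le C^n\int\Phi^2\prod_{i=1}^n\frac{d^3q_i}{q_i},\qquad \Phi=\int_{[0,1]^n}\big\langle e^{i\sum_i\mathbf q_i\cdot\mathbf b_{s_i}}\big\rangle\, d^ns.
$$

Each of the $n!$ time orderings contributes to $\Phi$ at most $e^n\prod_l(n+Q_l^2/2)^{-1}$. Here $\mathbf Q_l$ is the sum of the momenta attached to the $l$ latest times. By rearrangement,

$$
\int \frac{d^3q}{q\,(n+|\mathbf Q+\mathbf q|^2/2)^2}\le\frac{4\pi}n\quad\text{for all }\mathbf Q.
$$

We apply the Cauchy–Schwarz inequality to the sum over orderings and integrate the momenta, starting from the earliest time. This gives

$$
\langle\alpha[\rho_\ell]^n\rangle\le C^n(n!)^2e^{2n}(4\pi/n)^n\le C'^{\,n}n!. \tag{S5}
$$

All Brownian averages in $\Phi$ are positive. The case $n=2$ and dominated convergence therefore give the following continuity property: *for densities with $|r|\le C/q$, the norm $\|\alpha[r]\|_2$ is uniformly bounded, and almost everywhere convergence of $r$ implies mean-square convergence of $\alpha[r]$.*

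### Sum over levels

Define $\Gamma_t=(\operatorname{Tr}K^2-\langle\operatorname{Tr}K^2\rangle)/(4\pi p_2t)$, so that $T_2/2=\langle T_2\rangle/2+\tau\Gamma_t$. By independence, its level-$j$ part $\Gamma_{t,j}$ has norm at most $C2^{-j/2}$. Each level converges by (S1), so $\Gamma_t$ converges in mean square.

The regularized functional defining $\gamma$ in Eq. (3) has Fourier density $e^{-\eta q^2/2}\rho^{(2)}/(2\pi p_2)$. As $\eta\to0$, it has the same limit level by level, with the same bound. Hence $\Gamma_t\to\gamma$. In the same way, $\rho^{(3)}/(2\pi p_3)$ produces $\gamma'$.

By (S5) and independence, $\langle e^{z\Gamma_{t,j}}\rangle\le e^{Cz^22^{-j}}$ whenever $|z|2^{-j}$ is below a fixed constant. Take weights $a_j\propto2^{-j/2}$ of unit sum. Convexity gives $e^{z\Gamma_t}\le\sum_ja_je^{z\Gamma_{t,j}/a_j}$. Thus, for some $a>0$,

$$
\sup_t\big\langle e^{a|\Gamma_t|}\big\rangle<\infty,\qquad \big\langle e^{a|\gamma|}\big\rangle<\infty. \tag{S6}
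$$

We fix $\tau_0<\min(1,a/8)$.

## Third-order term

### Mean value

Let $F(t)=\langle\operatorname{Tr}K^3\rangle$. Ordering the three times and averaging over the two independent increments gives $F(0)=F'(0)=0$ and

$$
F''(t)=6\int p(\mathbf n)\int_0^tf_{\mathbf n}(u)f_{\mathbf n}(t-u)\,du\,d\mathbf n\sim48\pi^2p_3\frac{\ln t}t.
$$

Therefore $F(t)\le Ct\Lambda^2$. Moreover $(F/t)'=t^{-2}\int_0^tuF''(u)\,du$ has the same asymptotic form as $F''$. Integrating it from $1/g$ to $t$ yields

$$
\frac{\langle T_3\rangle}3=tE_1+\delta\,\tau\ln\tau+o(\delta),\qquad E_1=\frac{V_0^3}3\,gF(1/g). \tag{S7}
$$

### Large values

The Schatten norm $N_I=(\operatorname{Tr}K_I^3)^{1/3}$ is continuous, increasing and subadditive in $I$. It depends only on the increments of the path within $I$. We can therefore use a standard subadditivity argument [19].

With $N_*=[eF(t)]^{1/3}$, Markov's inequality gives $\Pr(N_{[0,t]}>N_*)\le1/e$. Restart the path when $N_{[0,s]}$ reaches $(j-1)N_*$. The strong Markov property then gives $\Pr(N_{[0,t]}>jN_*)\le e^{-j}$ by induction. Since $\varepsilon N_*\le C(\varepsilon\Lambda^2)^{1/3}$,

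$$
\langle|T_3|^n\rangle^{1/n}\le C_n\varepsilon\Lambda^2,\qquad \Pr(\text{irregular})\le C\exp\!\big[-(\varepsilon\Lambda^2)^{-1/3}/C\big]. \tag{S8}
$$

### Fluctuations

This subsection is needed only for Eq. (6). We show that

$$
\big\|(T_3-\langle T_3\rangle)/3-\delta\,\tau\gamma'\big\|_2=o(\delta). \tag{S9}
$$

Consider one block of (S4), with times measured from the common endpoint, and set $\mathbf q=\mathbf n-\mathbf n'$. Then

$$
\operatorname{Tr}K_I^2K_J=2\operatorname{Re}\iint p(\mathbf n)p(\mathbf n')K_J(\mathbf n',\mathbf n)\iint_{0<s<r<\ell}e^{i\mathbf q\cdot\mathbf B_s}\,\zeta\;ds\,dr\,d\mathbf n\,d\mathbf n',
$$

$$
\zeta=\int p(\mathbf n_1)\,e^{i\mathbf a\cdot(\mathbf B_r-\mathbf B_s)}d\mathbf n_1,\qquad \mathbf a=\mathbf n_1-\mathbf n'.
$$

We split $\zeta$ into its mean $f_{\mathbf n'}(r-s)$ and a centered part. This writes the block as $2\operatorname{Re}(M+D)$.

In the mean part $M$, the integral over $r$ gives $\int_0^{\ell-s}f_{\mathbf n'}$. This is at most $C\ln(2+\ell)$, and is asymptotic to $2\pi p\ln\ell$. The continuity property of $\alpha$ gives

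$$
\|M\|_2\le C\ell\ln(2+\ell),\qquad \frac M{\ell\ln\ell}\to2\pi\,\alpha[\rho^{(3)}]\ \text{ in mean square}. \tag{S10}
$$

To bound $D$, set $\mu(\mathbf Q)=(1/\ell+Q^2/2)^{-1}$ and $l(\mathbf Q)=\ln(2+\ell Q^2)$. A time segment carrying momentum $\mathbf Q$ contributes at most $e\mu(\mathbf Q)$. For $\mathbf a$ on any unit sphere,

$$
\int\mu(\mathbf a-\mathbf y)\,d\mathbf a\le C\ln(2+\ell),\qquad \int\mu(\mathbf a-\mathbf y)\mu(\mathbf a)\,d\mathbf a\le C\mu(\mathbf y)\,l(\mathbf y). \tag{S11}
$$

Both bounds hold because a ball of radius $u$ cuts an area at most $Cu^2$ from the sphere. For the second, split the sphere according to the nearer of the points $0$ and $\mathbf y$. Each part is at most $C\int_0^\infty u\,(\ell^{-1/2}+u)^{-2}(\ell^{-1/2}+y+u)^{-2}du$.

In $\langle|D|^2\rangle$, denote the variables of the conjugate copy by $\mathbf q',\mathbf a',s',r'$. By symmetry take $s<s'$. If $r\le s'$, the later centered factor has zero conditional mean, and the contribution vanishes.

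If $s'<r$, the two terms containing the mean of the earlier $\zeta$ cancel for the same reason. There remain the product of the two $\zeta$'s, with $r'>r$ or $r'<r$, and the term containing the mean of the later $\zeta$. After time integration, these three contributions are bounded by $C\mu(\mathbf q-\mathbf q')\mu(\mathbf a-\mathbf q')$ times, respectively,

$$
\mu(\mathbf a-\mathbf a')\mu(\mathbf a'),\qquad \mu(\mathbf a-\mathbf a')\mu(\mathbf a),\qquad \ln(2+\ell)\,\mu(\mathbf a).
$$

Integrate over $\mathbf a'$ and then $\mathbf a$, using (S11) and $|\mathbf a|\le2$. Each contribution is at most $C\ln(2+\ell)\,\mu(\mathbf q-\mathbf q')\mu(\mathbf q')l(\mathbf q')$. The independent path on $J$ supplies a factor at most $C\mu(\mathbf q-\mathbf q')[\mu(\mathbf q)+\mu(\mathbf q')]$. After symmetrizing in $\mathbf q$ and $\mathbf q'$,

$$
\langle|D|^2\rangle\le C\ln(2+\ell)\iint\frac{d^3q\,d^3q'}{qq'}\,\mu(\mathbf q-\mathbf q')^2\mu(\mathbf q')^2l(\mathbf q')^2\le C\ell^2\ln(2+\ell).
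$$

So $D$ is negligible on the scale $\ell\ln\ell$.

The centered level-$j$ part of $\operatorname{Tr}K^3/(t\Lambda)$ thus has norm at most $C2^{-j/2}$, and we may sum the limits (S10) over levels. This gives

$$
\frac{\operatorname{Tr}K^3-F(t)}{t\Lambda}\to3\cdot2\cdot4\pi\cdot2\pi p_3\,\gamma'=48\pi^2p_3\,\gamma'.
$$

Multiplying by $V_0^3t\Lambda/3$ proves (S9).

## Effect of rare intense spots

### Bound for a typical realization

We use the corrector of homogenization theory, $Y=(g-\Delta/2)^{-1}(V-V_0)$. Its power spectrum is $V_0^2\rho/(g+q^2/2)^2$. By (S1), the fields $Y$ and $g^{-1/2}\nabla Y$ have variance at most $C\Lambda$. So do their derivatives, since $q\le2$.

These fields are quadratic in Gaussian variables, so their $n$th moments are at most $C_n\Lambda^{n/2}$ by hypercontractivity [20]. Define

$$
\Xi=\sup_{\mathbf r}\frac{|Y(\mathbf r)|+g^{-1/2}|\nabla Y(\mathbf r)|}{(1+\sqrt g\,r)^{1/2}}.
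$$

Sobolev's inequality on unit cubes, summed over the cubes, gives $\overline{\Xi^n}\le C_n\Lambda^{n/2}g^{-3/2}$ for $n>6$. The event $G=\{\Xi\le\varepsilon^{-1/20}\}$ therefore fails with probability $O(\varepsilon^\infty)$.

Itô's formula gives

$$
X=Y(0)-Y(\mathbf B_t)+g\int_0^tY(\mathbf B_s)\,ds+W,\qquad W=\int_0^t\nabla Y\cdot d\mathbf B.
$$

Let $S=1+\sqrt g\max_s|\mathbf B_s|$, which has Gaussian tails uniformly in $\varepsilon$. Then $|X-W|\le3\Xi\sqrt S$, and the quadratic variation obeys $[W]\le\Xi^2S$. The Cauchy–Schwarz inequality and $\langle e^{-4W-8[W]}\rangle\le1$ give, on $G$,

$$
\langle e^{-2X}\rangle\le\big\langle e^{8\Xi^2S+12\Xi\sqrt S}\big\rangle^{1/2}\le e^{C(1+\Xi^4)}\le e^{C\varepsilon^{-1/5}}. \tag{S12}
$$

This holds for all $gt\le1$ and both signs of $V_0$.

### Truncated spectral function

Take a normalized wave packet $R^{-3/2}\chi(\mathbf r/R)e^{i\mathbf k\cdot\mathbf r}$, with $\chi$ real, smooth and compactly supported. Multiply it by the indicator $1_G(\mathbf r)$ that the disorder seen from $\mathbf r$ belongs to $G$. By stationarity, the removed part has mean squared norm $\Pr(G^c)$. The averaged energy distribution thus changes by at most $2\Pr(G^c)^{1/2}$ in total variation, uniformly in $R$.

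Almost surely $|V|$ grows more slowly than $r^2$. For such potentials $H$ is essentially self-adjoint, and the Feynman–Kac formula holds for bounded, compactly supported states, even when $H$ is unbounded below [21]. We average it over the disorder and let $R\to\infty$, using (S12) for domination. This defines a positive measure $A^G$, within $O(\varepsilon^\infty)$ of $A$ in total variation, with

$$
\int e^{-t(E-V_0)}A^G(E,\mathbf k)\,dE=\Big\langle e^{i\mathbf k\cdot\mathbf B_t}\;\overline{1_G(0)\,1_G(\mathbf B_t)\,e^{-X}}\Big\rangle.
$$

Irregular paths contribute at most $[e^{C\varepsilon^{-1/5}}\Pr(\text{irregular})]^{1/2}$, which is $O(\varepsilon^\infty)$ by (S8). On regular paths, dropping the two indicators costs at most $[2\Pr(G^c)\langle e^{4T_2}\rangle]^{1/2}$ by (S2). This is also $O(\varepsilon^\infty)$, since (S6) and $\langle T_2\rangle\le C\Lambda$ give $\langle e^{4T_2}\rangle\le\varepsilon^{-C}$. As $E_0\le V_0$ for small $\varepsilon$, we obtain

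$$
\int e^{-t(E-E_0)}A^G\,dE=e^{t(E_0-V_0)+\langle T_2\rangle/2}\Big\langle1_{\rm reg}\,e^{i\mathbf k\cdot\mathbf B_t+\tau\Gamma_t-T_3/3+\mathcal R}\Big\rangle+O(\varepsilon^\infty). \tag{S13}
$$

For $V_0>0$ one has $\overline{e^{-X}}\le e^{T_2/2}$ on every path, so (S13) also holds for $A$ itself.

## Derivation of the main results

### Limiting spectral function

On regular paths, $T_3$ and $\mathcal R$ are bounded. They tend to zero in probability by (S2) and (S8). Equation (S6) provides uniform integrability. With $\mathbf k=\sqrt g\,\boldsymbol\kappa$, Eqs. (S3) and (S13) give

$$
\int e^{-\tau(E-E_0)/g}A^G\,dE\;\to\;\tau^\tau\Big\langle\cos(\sqrt\tau\,\boldsymbol\kappa\cdot\mathbf b_1)\,e^{\tau\gamma}\Big\rangle,\qquad 0<\tau\le\tau_0. \tag{S14}
$$

We used the invariance of $\gamma$ under $\mathbf b\to-\mathbf b$.

Tilt the measures by $e^{-\tau_1x}$, with $\tau_1>0$ small. Their moment generating functions now converge in a neighborhood of zero, so the tilted measures converge weakly [22]. The original measures therefore converge vaguely to a measure with Laplace transform (S14). Its mass is the $\tau\to0$ limit of (S14), namely 1, so the convergence is weak. It transfers from $A^G$ to $A$ by the total variation bound.

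The Laplace transform of the limit is analytic for $0<\operatorname{Re}\tau<\tau_0$ and continuous up to the imaginary axis. By (S6) and the Gaussian tails of $\mathbf b_1$, so is the right-hand side of (S14). The two functions agree on a real interval, hence throughout this strip. Setting $\tau=i\theta$ gives Eq. (4), and Fourier inversion at $\boldsymbol\kappa=0$ gives Eq. (5).

### Dependence on the sign of the detuning

For the Gaussian potential, $\mathcal Z_0=e^{t(E_0-V_0)+\langle T_2\rangle/2}\langle e^{\tau\Gamma_t}\rangle$ exactly. Equation (S13) at $\mathbf k=0$ then reads

$$
\frac{\mathcal Z}{\mathcal Z_0}=\frac{\langle1_{\rm reg}\,e^{\tau\Gamma_t}e^{U}\rangle}{\langle e^{\tau\Gamma_t}\rangle}+O(\varepsilon^\infty),\qquad U=tE_1-\frac{T_3}3+\mathcal R.
$$

On regular paths $U$ is bounded, so $|e^U-1-U|\le CU^2$. By (S2) and (S8), restricted to those paths, $\|U^2\|_2=O(\varepsilon^2\Lambda^4)$ and $\|\mathcal R\|_2=O(\varepsilon^{4/3}\Lambda^{8/3})$. Both are $o(\delta)$. Equations (S7) and (S9) then give

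$$
1_{\rm reg}\,e^U=1-\delta\,\tau(\ln\tau+\gamma')+o(\delta)
$$

in mean square. Finally, $e^{\tau\Gamma_t}\to e^{\tau\gamma}$ in mean square by (S6). The Cauchy–Schwarz inequality yields Eq. (6).
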